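\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[On the variation of renewal sequences]{On the variation of renewal sequences: sharp answers to the Erd\H{o}s--de Bruijn--Kingman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bruijn, Erd\H{o}s and Kingman asked whether every aperiodic renewal sequence has bounded variation. Ibragimov gave a counterexample, and Gomilko and Tomilov showed that no moment condition weaker than a finite mean suffices. We find the exact condition on the order of magnitude of the lifetime which forces bounded variation. It holds, for instance, for all regularly varying tails of negative index. We also prove that the increments of an aperiodic renewal sequence always lie in weak $\ell^{3/2}$, and that $(1-z)/(1-F(z))$ always lies in weak $L^3$, where $F$ is the generating function of the lifetime. Both strong estimates fail. This settles a problem of Gomilko and Tomilov. We determine the optimal exponents under moment assumptions, endpoints included, and answer a question of Aaronson.
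\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X$ be a random variable with values in $\N$, called the lifetime, and put
\[
a_k=\PP(X=k),\qquad F(z)=\sum_{k\ge1}a_kz^k .
\]
The renewal sequence of $X$ is defined by $\sum_{k\ge0}b_kz^k=1/(1-F(z))$. Thus $b_k$ is the probability that a random walk with steps distributed as $X$ visits $k$. We call $X$ aperiodic if $\gcd\{k:a_k>0\}=1$.

Set $b_k=0$ for $k<0$. The increments $d_k=b_k-b_{k-1}$ are the Taylor coefficients of $(1-z)/(1-F(z))$ in the unit disc $\D$. We study their size, and the size of the boundary function
\[
R(\theta)=\frac{1-e^{i\theta}}{1-F(e^{i\theta})},\qquad 0<|\theta|\le\pi .
\]

\subsection{History}
Erd\H{o}s, Feller and Pollard \cite{EFP} proved that if $X$ is aperiodic and $\E X<\infty$, then
\begin{equation}\label{BV}
\sum_{k\ge0}|b_k-b_{k-1}|<\infty .
\end{equation}
De Bruijn and Erd\H{o}s \cite[p.~164]{BE}, and later Kingman \cite[pp.~20--21]{Kingman}, asked whether the assumption on the mean can be dropped. Ibragimov \cite{Ibragimov} showed that it cannot. Related examples with real frequencies are due to Croft \cite{Croft} and Hawkes \cite{Hawkes}.

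The strongest results known to us are those of Gomilko and Tomilov \cite{GT}. Their main theorem \cite[Theorem 4.3]{GT} says that if $w_k\ge1$ and $\liminf w_k/k=0$, then $R$ is unbounded for a dense set of aperiodic laws with $\sum w_ka_k<\infty$. Building on work of Littlewood \cite{Littlewood}, they proved that $\E X^\nu<\infty$, $0<\nu<1$, implies $R\in L^{1+1/(1-\nu)}$, and that it does not imply $R\in L^p$ for any $p>2+1/(1-\nu)$. With no moment assumption they obtained $R\in L^2$ and $(d_k)\in\ell^2$, and gave counterexamples for $p>3$. They left the range $2<p\le3$ open. See \cite[Corollaries 5.12 and 5.13]{GT}.

A weakening of \eqref{BV} arises in infinite ergodic theory. Aaronson \cite{Aa,Aa1} calls $(b_k)$ smooth if $\sum_{k\le n}|d_k|=o(\sum_{k\le n}b_k)$. He proved smoothness under conditions on the tail of $X$, and raised the question whether aperiodicity alone implies it, even along a subsequence.

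\subsection{Results}
Define
\[
r(n)=\PP(X>n),\qquad W(n)=\sum_{k\le n}ka_k,\qquad U(n)=\sum_{k\le n}k^2a_k .
\]
The problem turns out to be governed by the nondecreasing function
\[
V(n)=U(n)+\frac{W(n)^2}{r(n)}\in[0,\infty].
\]
We prove in Theorem \ref{suff} that \eqref{BV} holds for aperiodic $X$ whenever
\begin{equation}\label{crit}
\sum_n\frac1{V(n)}<\infty ,
\end{equation}
where the summation starts at the first $n$ with $a_n>0$. This covers finite means, all tails $r(n)=O(1/n)$, and all regularly varying tails of negative index. No local regularity of $(a_k)$ is needed. By contrast, the strong renewal theorem requires extra hypotheses when the index lies in $[-1/2,0)$, see \cite{CD}.

The condition \eqref{crit} is exact. If it fails, then for every $\delta\in(0,1)$ there is an aperiodic lifetime $\tilde X$ with $|\tilde X-X|\le\delta X$ which violates \eqref{BV} (Theorem \ref{nec}). There is also one which satisfies \eqref{BV} (Proposition \ref{good}). So \eqref{crit} is not necessary for an individual law, but it decides everything that the order of magnitude of $X$ can decide. The corresponding exact condition for the boundedness of $R$ is
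\begin{equation}\label{crit2}
\limsup_{n\to\infty}\ n/V(n)<\infty .
\end{equation}

In Section \ref{lp} we show that for every aperiodic $X$,
\[
(d_k)\in\ell^q\quad\text{for all } q>3/2,\qquad R\in L^p\quad\text{for all } p<3 .
\]
Weak-type estimates hold at the endpoints, and the strong ones fail generically. If $r(n)=O(n^{-\nu})$ with $0<\nu\le1$, then $(d_k)\in\ell^{q_\nu}$ and $R\in L^{p_\nu}$, where
\begin{equation}\label{pq}
q_\nu=\frac{3-2\nu}{2-\nu},\qquad p_\nu=2+\frac1{1-\nu}\qquad(p_1=\infty)
\end{equation}
are conjugate exponents. This closes the gaps left in \cite{GT}. Theorem \ref{weights} identifies the moment conditions which imply each of these properties. Finally, Theorem \ref{smooth} shows that every aperiodic lifetime has a smooth renewal sequence.

The positive results all come from one quantitative form of Wiener's lemma on dyadic arcs. In the counterexamples, distant mass cancels the imaginary part of $1-F$. That idea is taken from \cite{Croft,Hawkes,GT}. What we add is a way to carry it out on many scales at once, inside a prescribed law, and to sum the contributions of the scales.

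\section{Preliminaries and notations}

We write $f(\theta)=F(e^{i\theta})$ and $\psi=1-f$. Following \cite{GT}, for a weight $w_k\ge1$ we let $\mathcal A^+(w)$ be the set of such $f$ with $\sum w_ka_k<\infty$. It is complete in the metric $\sum w_k|a_k-a_k'|$. Its aperiodic elements form an open set, and the aperiodic polynomials are dense \cite[Section 2]{GT}.

The Wiener algebra of absolutely convergent Fourier series on $[-\pi,\pi]$ is denoted by $\A$, and its norm by $\|\cdot\|$. Except in Lemma \ref{atom} and the proof of Theorem \ref{weights}(ii), the letter $N$ runs over the dyadic integers $2,4,8,\dots$. Positive constants $c,C$ may depend on $X$ and on fixed parameters, but not on the scale.

Put
\[
L(n)=W(n)+nr(n)=\sum_{l=0}^{n-1}r(l).
\]
Then $L$ is nondecreasing, $L(n)\ge1$ and $L(n)=o(n)$. Moreover,
\begin{equation}\label{elem}
\frac{W(n)^2}{r(n)}\le V(n)\le nW(n)+\frac{W(n)^2}{r(n)},\qquad L(N)-L(N/2)\ge\frac{Nr(N)}2 .
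\end{equation}
Since $V$ is monotone, \eqref{crit} and \eqref{crit2} say that the sequence $N/V(N)$, taken over large $N$, is summable and bounded, respectively.

The next two lemmas are elementary and largely classical. They are proved in Appendix A.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $\sum_N\bigl(Nr(N)+U(N)/N\bigr)L(N)^{-2}<\infty$.
\item[(ii)] For $m\in\Z$ and $n\in\N$,
\[
\sum_{k=m}^{m+n-1}b_k\le\frac{2n}{L(n)}\le2\sum_{k=0}^{n-1}b_k .
\]
\item[(iii)] If $X$ is aperiodic, then $(1-z)/(1-F(z))\in H^2(\D)$. In particular, the $d_k$ are the Fourier coefficients of $R\in L^2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{bern}
If $u\in C^1(\R)$ is supported in $[-2,2]$ and $\beta\in\R$, then
\[
\|e^{i\beta\theta}u(N\theta)\|\le C(\|u\|_\infty+\|u'\|_\infty)
\]
with an absolute constant $C$.
\end{lemma}

Fix a smooth even function $\Theta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Put $\phi(t)=\Theta(t)-\Theta(2t)$, and for $|\theta|\le\pi$ let
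\[
\Theta_N(\theta)=\Theta(N\theta),\qquad \phi_N(\theta)=\phi(N\theta).
\]
Then $\phi_N\ge0$ is supported where $1/4\le|N\theta|\le1$, and at each point at most two of the $\phi_N$ are nonzero. We also have $\Theta_{N/2}\phi_N=\phi_N$ and, by Lemma \ref{bern},
\begin{equation}\label{cut}
\|\Theta_N\|\le C,\qquad\|\phi_N\|\le C,\qquad\|(1-e^{i\theta})\Theta_{N/2}\|\le C/N .
\end{equation}

If $X$ is aperiodic and bounded, then $R\in\A$ and all our positive results are trivial. In their proofs we therefore assume that $r(n)>0$ for all $n$.

\section{Auxiliary estimates on dyadic arcs}

In this section $X$ is aperiodic, and $N_0$ is a dyadic integer with $W(N_0)>0$. When no argument is shown, $r,W,U,V,L$ are evaluated at $N$.

\begin{lemma}\label{local}
For $N\ge N_0$,
\[
\Bigl\|\frac{\phi_N}{\psi}\Bigr\|\le C\Bigl(\frac{N^2}{V}+\frac NW\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\psi(\theta)=u(N\theta)+r(1-g(\theta))$, where
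\[
u(t)=\sum_{k\le N}a_k(1-e^{ikt/N}),\qquad g(\theta)=\frac1r\sum_{k>N}a_ke^{ik\theta}.
\]
Then $\|g\|=1$. On the whole line, $\re u\ge0$, $|u'|\le W/N$ and $|u''|\le U/N^2$. For $t$ in $I=\{1/4\le|t|\le1\}$ we have
\[
\re u\ge cU/N^2,\qquad|\im u|\ge cW/N .
\]
Put $h=r/(r+u)$ and $\alpha=V/(N^2r)$. Then
\begin{equation}\label{hmod}
|h|^{-2}\ge1+\frac{2\re u}r+\frac{(\im u)^2}{r^2}\ge1+c\alpha\qquad\text{on } I .
\end{equation}

The logarithmic derivative $\ell=h'/h=-u'/(r+u)$ is bounded on $I$ by an absolute constant. Its value $\ell(0)=iW/(Nr)$ is purely imaginary, and
\[
|\ell'|\le\frac{|u''|}r+\frac{|u'|^2}{r^2}\le\alpha\qquad\text{on }\R .
\]
Take $\beta=W/(Nr)$ if $\alpha\le1$, and $\beta=0$ otherwise. In both cases $|\ell-i\beta|\le C\min(\alpha,1)$ on $I$. Applying Lemma \ref{bern} to $\phi(t)e^{-ij\beta t}h(t)^j$, we get
\[
\|\phi_N(\theta)h(N\theta)^j\|\le C\bigl(1+j\min(\alpha,1)\bigr)(1+c\alpha)^{-j/2},\qquad j\ge1 .
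\]
The sum of these bounds over $j\ge1$ is at most $C/\alpha$ if $\alpha\le1$, and at most $C/\sqrt\alpha$ if $\alpha>1$.

By \eqref{hmod}, on the support of $\phi_N$ we may expand
\[
\frac1{\psi(\theta)}=\frac1r\sum_{j\ge1}h(N\theta)^jg(\theta)^{j-1}.
\]
It remains to note that $1/(r\alpha)=N^2/V$ and $1/(r\sqrt\alpha)\le N/W$.
\end{proof}

Only some scales can obstruct \eqref{BV}. Let
\[
\cH=\{N\ge N_0:\ W(N)\le Nr(N)\},\qquad R_N=\phi_NR,
\]
and let $d^N=(d^N_k)_{k\in\Z}$ be the Fourier coefficients of $R_N$. For $N\in\cH$ we have $L\le2Nr$. Hence Lemma \ref{basic}(i) gives
\begin{equation}\label{heavy}
\sum_{N\in\cH}\frac1{L(N)}<\infty .
\end{equation}

\begin{prop}\label{dec}
There is $R^\flat\in\A$ such that
\[
R=R^\flat+\sum_{N\in\cH}R_N
\]
for $\theta\ne0$ and in $L^2$. For $N\in\cH$,
\begin{equation}\label{pieces}
\|d^N\|_{\ell^1}\le\frac{CN}{V}\le\frac{CNr}{W^2},\qquad\|d^N\|_{\ell^\infty}\le\frac C{NL}.
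\end{equation}
\end{prop}

\begin{proof}
Let $N\ge N_0$ and $N\notin\cH$. Then $N^2/V\le N^2r/W^2\le N/W$ and $L\le2W$. So Lemma \ref{local} gives $\|\phi_N/\psi\|\le CN/L$. With $g$ as in the proof of that lemma,
\begin{align*}
L(1-e^{i\theta})-\psi={}&\sum_{k\le N}a_k\bigl[k(1-e^{i\theta})-(1-e^{ik\theta})\bigr]\\
&+r\bigl[N(1-e^{i\theta})-1+g\bigr].
\end{align*}
As a function of $t=N\theta$, the $k$-th bracket vanishes at $0$ together with its derivative, and its second derivative is at most $2k^2/N^2$ in modulus. By Lemma \ref{bern} and \eqref{cut},
\[
\bigl\|\Theta_{N/2}\bigl(L(1-e^{i\theta})-\psi\bigr)\bigr\|\le C(U/N^2+r).
\]
Multiplying by $\phi_N/(L\psi)$, we obtain
\begin{equation}\label{light}
\|R_N-\phi_N/L\|\le C(U/N+Nr)L^{-2}.
\end{equation}

For $\theta\neq0$ we have $\sum_{N\ge N_0}\phi_N=\Theta_{N_0}$. Therefore $R-\sum_{N\in\cH}R_N$ equals
\[
(1-\Theta_{N_0})R+\sum_{N\ge N_0,\,N\notin\cH}\Bigl(R_N-\frac{\phi_N}{L(N)}\Bigr)-\sum_{N\in\cH}\frac{\phi_N}{L(N)}+\sum_{N\ge N_0}\frac{\phi_N}{L(N)} .
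\]
The first term is in $\A$ by Wiener's lemma, because $\psi$ has no zeros on the support of $1-\Theta_{N_0}$. The next two series converge in $\A$ by \eqref{light}, Lemma \ref{basic}(i) and \eqref{heavy}. Summation by parts shows that, for $\theta\ne0$, the last one equals
\[
\frac{\Theta_{N_0}}{L(N_0)}-\sum_{N>N_0}\Bigl(\frac1{L(N/2)}-\frac1{L(N)}\Bigr)\Theta_N ,
\]
which converges in $\A$ since $L$ is monotone. This proves the decomposition. It holds in $L^2$ by dominated convergence.

Now let $N\in\cH$. By \eqref{elem}, $V\le2NW$. So Lemma \ref{local} and \eqref{cut} give $\|R_N\|\le C(N/V+1/W)\le CN/V$.

Finally, let $\Delta_N$ be the sequence of Fourier coefficients of $(1-e^{i\theta})\phi_N$. The trivial estimate and two integrations by parts yield
\begin{equation}\label{kernel}
d^N=b*\Delta_N,\qquad|\Delta_N(k)|\le\frac C{N^2+k^2}.
\end{equation}
Split $\Z$ into intervals of length $N$. By Lemma \ref{basic}(ii), the sum of $b$ over each of them is at most $2N/L$. Hence $|d^N_k|\le C/(NL)$.
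\end{proof}

\section{Main results}

\begin{thm}\label{suff}
Let $X$ be aperiodic. If \eqref{crit} holds, then $\sum_k|b_k-b_{k-1}|<\infty$. If \eqref{crit2} holds, then $(1-z)/(1-F(z))$ is bounded in $\D$.
\end{thm}

\begin{proof}
Under \eqref{crit}, the series in Proposition \ref{dec} converges in $\A$. Under \eqref{crit2}, its terms are uniformly bounded, and at most two of them are nonzero at any point. Both claims now follow from Lemma \ref{basic}(iii).
\end{proof}

\begin{cor}\label{regvar}
Let $X$ be aperiodic and $nr(n)=O(W(n)^{2-\epsilon})$ for some $\epsilon\in(0,1]$. Then \eqref{BV} holds. In particular, it holds if $r(n)=O(1/n)$, and if $r$ is regularly varying of negative index.
\end{cor}

\begin{proof}
For $N\in\cH$, \eqref{pieces} gives $\|R_N\|\le C(Nr)^{-\gamma}\le CL(N)^{-\gamma}$ with $\gamma=\epsilon/(2-\epsilon)$. By \eqref{elem}, $L(N)\ge\frac43L(N/2)$ for these $N$. So $L$ grows geometrically along $\cH$, and $\sum_{N\in\cH}\|R_N\|<\infty$.

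If $r$ is regularly varying of negative index, then $r(n/\lambda)\ge2r(n)$ for some $\lambda>1$ and all large $n$. Hence $W(n)\ge(n/\lambda)(r(n/\lambda)-r(n))\ge nr(n)/\lambda$.
\end{proof}

We turn to the converse. Perturbations of $X$ are defined on an extension of the probability space, and the objects attached to a lifetime $\tilde X$ carry a tilde.

For a real random variable $Z$ put $\Psi(Z)=\E(1-e^{iZ})$. We have $1-zw=(1-z)+(1-w)-(1-z)(1-w)$ and $\E|1-e^{iZ}|^2=2\re\Psi(Z)$. The Cauchy--Schwarz inequality thus gives the familiar bound
\begin{equation}\label{sub}
|\Psi(Z+Z')-\Psi(Z)|\le|\Psi(Z')|+2|\Psi(Z)|^{1/2}|\Psi(Z')|^{1/2}
\end{equation}
for any joint law of $Z$ and $Z'$. In particular, $|\Psi|^{1/2}$ is subadditive. Also, $|\Psi(Z)|\le\E Z^2/2$ if $\E Z=0$.

\begin{prop}\label{constr}
Let $X$ be aperiodic and $\delta\in(0,1)$. There are constants $\tau\in(0,1)$, $K\ge4$, $n_*$ and $c>0$ with the following property. Suppose that dyadic integers $n_*\le n_1<n_2<\cdots$ and finite numbers $v_j$ satisfy
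\begin{equation}\label{hyp}
V(n_j)\le v_j\le\tau n_j^2r(n_j),\qquad v_{j+1}\ge Kv_j,\qquad\frac{v_{j+1}}{n_{j+1}^2}\le\frac{v_j}{Kn_j^2}.
\end{equation}
Then there is an aperiodic lifetime $\tilde X$ with $|\tilde X-X|\le\delta X$ such that
\[
\sup|\tilde R|\ge c\sup_j\frac{n_j}{v_j},\qquad\sum_k|\tilde d_k|\ge c\sum_j\frac{n_j}{v_j}.
\]
\end{prop}

\begin{proof}
We shall fix a large absolute constant $\Lambda$, and then a large $K$ depending on $\Lambda$. Let $D\ge3/\delta$ be dyadic and $\tau=(4\pi^2\Lambda D^2)^{-1}$. Choose $n_*\ge KD$ with $\gcd\{k\le n_*:a_k>0\}=1$. Put $n_0=0$, $m_0=1$ and, for $j\ge1$,
\[
m_j=n_j/D,\qquad\theta_j=2\pi/m_j,\qquad\kappa_j=\Lambda\theta_j^2v_j .
\]
By \eqref{hyp}, $m_j\ge Km_{j-1}$, $\kappa_{j+1}\le\kappa_j/K$ and $\kappa_j\le r(n_j)$.

\emph{Step 1: the construction.} For each $j\ge1$ we define three random variables, all multiples of $m_{j-1}$. The auxiliary variables $Z_j,\varepsilon_j$ below are independent of each other and of $X$.

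The first variable rounds $X$:
\[
\xi_j=m_{j-1}\lceil X/m_{j-1}\rceil\,\mathbf 1_{\{n_{j-1}<X\le n_j\}}.
\]
Since $\xi_j\le2X$, we have $\E\xi_j\le2W(n_j)$ and $m_{j-1}\E\xi_j\le\E\xi_j^2\le4U(n_j)$.

The second cancels the mean of the first. By \eqref{elem} and \eqref{hyp},
\[
\mu_j:=\E\xi_j/r(n_j)\le2\sqrt\tau\,n_j\le m_j .
\]
Let $Z_j$ have mean $\mu_j$ and take as values the multiples of $m_{j-1}$ adjacent to $\mu_j$. Put $\zeta_j=Z_j\mathbf 1_{\{X>n_j\}}$. Then $0\le\zeta_j\le m_j$, $\E\zeta_j=\E\xi_j$, and
\[
\E\zeta_j^2\le r(n_j)\mu_j(\mu_j+m_{j-1})\le4V(n_j).
\]
As $\xi_j\zeta_j=0$, it follows that $\E(\xi_j-\zeta_j)^2\le8v_j$.

The third is a symmetric noise. Let $\varepsilon_j\in\{0,\pm1\}$ be symmetric with $\PP(\varepsilon_j\ne0)=\kappa_j/r(n_j)$, and put
\[
\sigma_j=\tfrac14m_j\varepsilon_j\mathbf 1_{\{X>n_j\}}.
\]
Then $\E\sigma_j=0$ and $\E\sigma_j^2\le3\Lambda v_j$.

Define $\tilde X=\sum_j(\xi_j-\zeta_j+\sigma_j)$. If $X\le n_1$, then $\tilde X=X$, so $\tilde X$ is aperiodic. If $n_{j-1}<X\le n_j$ with $j\ge2$, then
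\[
|\tilde X-X|\le m_{j-1}+\frac54\sum_{1\le s<j}m_s\le3m_{j-1}\le\delta X .
\]

\emph{Step 2: the values of $\tilde R$.} The terms of index greater than $j$ are multiples of $m_j$. Hence
\[
\tilde X\equiv\sigma_j+Y_j\pmod{m_j},\qquad Y_j=\sum_{s\le j}(\xi_s-\zeta_s)+\sum_{s<j}\sigma_s .
\]
Here $\E Y_j=0$. By Minkowski's inequality and $v_{s+1}\ge Kv_s$, we have $\E Y_j^2\le9v_j$ once $K$ is large. Thus for $l=1,2$,
\[
\Psi(l\theta_j\sigma_j)=\kappa_j\Bigl(1-\cos\frac{l\pi}2\Bigr)=l\kappa_j,\qquad|\Psi(l\theta_jY_j)|\le\frac{18\kappa_j}\Lambda .
\]
In particular, $|\tilde\psi(\pm\theta_j)|^{1/2}\le2\sqrt{\kappa_j}$ if $\Lambda\ge18$.

Let $E_j$ be the set of finite sums $\eta=\sum_{s>j}e_s\theta_s$ with $e_s\in\{0,\pm1\}$. By subadditivity, every $\eta\in E_j$ satisfies
\[
|\eta|\le\frac{\theta_j}{K-1},\qquad|\tilde\psi(\eta)|^{1/2}\le\frac{2\sqrt{\kappa_j}}{\sqrt K-1}.
\]
Apply \eqref{sub} with $Z=l\theta_j\sigma_j$ and $Z'=l\theta_jY_j+\eta\tilde X$. This gives
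\[
|\tilde\psi(l\theta_j+\eta)-l\kappa_j|\le(\epsilon^2+3\epsilon)\kappa_j,\qquad\epsilon=\sqrt{\frac{18}\Lambda}+\frac2{\sqrt K-1}.
\]
Since $\theta_j\le2\pi/K$, we also have $1-e^{i(l\theta_j+\eta)}=-il\theta_j(1+O(1/K))$. We can therefore fix $\Lambda$ and $K$ so that
\begin{equation}\label{values}
\Bigl|\tilde R(l\theta_j+\eta)+\frac{i\theta_j}{\kappa_j}\Bigr|\le\frac{\theta_j}{6\kappa_j},\qquad l=1,2,\quad\eta\in E_j,\quad j\ge1 .
\end{equation}
As $\theta_j/\kappa_j=n_j/(2\pi\Lambda Dv_j)$, the bound for $\sup|\tilde R|$ follows.

\emph{Step 3: summing over the scales.} We may assume that $\tilde d\in\ell^1$. We test $\tilde d$ against a sum of Riesz-type products. For $J\in\N$ put $\chi_j(k)=(1+\cos\theta_jk)/2$ and
\[
\Phi(k)=\sum_{j=1}^J\sin(\theta_jk)\,(1-\chi_j(k))\prod_{j<s\le J}\chi_s(k).
\]
The sum $\sum_j(1-\chi_j)\prod_{j<s\le J}\chi_s$ telescopes to $1-\prod_{s\le J}\chi_s$. So $|\Phi|\le1$.

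The real function $\prod_{j<s\le J}\chi_s(k)$ equals $\int e^{i\eta k}\,d\pi_j(\eta)$ for a probability measure $\pi_j$ on $E_j$. Moreover,
\[
\sin(\theta_jk)(1-\chi_j(k))=\tfrac12\sin\theta_jk-\tfrac14\sin2\theta_jk .
\]
Using \eqref{values}, we conclude that
\begin{align*}
\sum_k\tilde d_k\Phi(k)&=\sum_{j=1}^J\int\im\Bigl[\frac12\tilde R(\theta_j+\eta)-\frac14\tilde R(2\theta_j+\eta)\Bigr]d\pi_j(\eta)\\
&\le-\frac18\sum_{j=1}^J\frac{\theta_j}{\kappa_j}.
\end{align*}
Letting $J\to\infty$ completes the proof.
\end{proof}

\begin{thm}\label{nec}
Let $X$ be aperiodic and $\delta\in(0,1)$. If \eqref{crit} fails, then there is an aperiodic lifetime $\tilde X$ with $|\tilde X-X|\le\delta X$ and $\sum_k|\tilde b_k-\tilde b_{k-1}|=\infty$. If \eqref{crit2} fails, then $\tilde X$ can be chosen with $\tilde R$ unbounded.
\end{thm}

\begin{proof}
In both cases $\sum1/V(n)=\infty$. Since $1/V\le r/W^2$, the mean is infinite. So $L$ and $V$ are finite and tend to infinity. With the constants of Proposition \ref{constr}, let
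\[
\mathcal J=\{N\ge n_*:\ V(N)\le\tfrac\tau2N^2r(N)\}.
\]
If $N\ge n_*$ is not in $\mathcal J$, then \eqref{elem} gives $W\ge\tau Nr/4$. Hence $N/V\le Nr/W^2\le CNr/L^2$. By Lemma \ref{basic}(i), the sum of $N/V(N)$ over these $N$ is finite.

Suppose that \eqref{crit2} fails. Then $N/V(N)\to\infty$ along some sequence in $\mathcal J$, and $V(N)/N^2\to0$ along it. A sufficiently sparse subsequence $(n_j)$ satisfies \eqref{hyp} with $v_j=V(n_j)$, and Proposition \ref{constr} gives the second claim.

For the first claim, note that $W\le Nr$ on $\mathcal J$, so that $Nr\ge L/2\to\infty$ there. After removing finitely many elements of $\mathcal J$, we have
\[
v(N):=V(N)+N\le\tau N^2r(N),\qquad N\in\mathcal J .
\]
The numbers $h(N)=N/v(N)$ are at most $1$, and $\sum_{N\in\mathcal J}h(N)=\infty$.

We select scales by a standard envelope argument. Put $e(N,N')=\min(N/N',N'/N)^{1/2}$. Call $N\in\mathcal J$ a peak if $h(N)\ge e(N,N')h(N')$ for all $N'\in\mathcal J$. Given $N''\in\mathcal J$, choose $N\in\mathcal J$ maximizing $e(N,N'')h(N)$. This $N$ is a peak, because $e(N',N'')\ge e(N',N)e(N,N'')$. Also $h(N'')\le e(N,N'')h(N)$. Summing over $N''$, we see that the sum of $h$ over the peaks diverges.

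For any two peaks $N<N'$,
\[
(N'/N)^{1/2}\le v(N')/v(N)\le(N'/N)^{3/2}.
\]
Fix an integer $m$ with $2^{m/2}\ge K$. The sum of $h$ still diverges over the peaks for which $\log_2N$ lies in a suitable residue class modulo $m$. These peaks $n_j$ satisfy \eqref{hyp} with $v_j=v(n_j)$, and Proposition \ref{constr} applies.
\end{proof}

If $m^{-1}X\le\tilde X\le mX$ for some $m\in\N$, then $\tilde V(mn)\ge V(n)/m^2$ directly from the definition of $V$. So \eqref{crit} and \eqref{crit2} depend only on the order of magnitude of $X$. Theorems \ref{suff} and \ref{nec} now combine as follows.

\begin{cor}
Let $X$ be aperiodic. Condition \eqref{crit} is necessary and sufficient for \eqref{BV} to hold for all aperiodic lifetimes $\tilde X$ with $\tilde X/X$ and $X/\tilde X$ bounded. Condition \eqref{crit2} is necessary and sufficient for all of them to have bounded $\tilde R$.
\end{cor}

\begin{example}
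Corollary \ref{regvar} does not extend to index $0$. Let $X$ take the values $1=k_1<k_2<\cdots$, with $r(k_j)=1/(j+1)$. The number $V(k_{j+1}-1)=V(k_j)$ does not depend on $k_{j+1}$. So if the $k_j$ grow fast enough, then $r$ is slowly varying and \eqref{crit2} fails. The lifetime given by Theorem \ref{nec} has a slowly varying tail and unbounded $\tilde R$.
\end{example}

The next result shows that the order of magnitude of $X$ never forces \eqref{BV} to fail.

\begin{prop}\label{good}
Let $X$ be unbounded and $\delta\in(0,1)$. Given $X$, let $\tilde X$ be uniformly distributed on $\{X,X+1,\dots,X+\lfloor\delta X\rfloor\}$. Then $\tilde X$ is aperiodic and satisfies \eqref{BV}.
\end{prop}

\begin{proof}
Aperiodicity is clear. The characteristic function of $\tilde X$ given $X=k$ is
\[
\gamma_k(\theta)=e^{i\beta_k\theta}D_m(\theta),\qquad D_m(\theta)=\frac{\sin(m\theta/2)}{m\sin(\theta/2)},
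\]
with $m=\lfloor\delta k\rfloor+1$ and real $\beta_k$. Let $N\ge4/\delta$ and $k>N/2$, so that $m>\delta N/2\ge2$. On the support of $\phi_N$ we then have $|D_m|\le1-c$ with $c=c(\delta)$, and $|D_m'|\le1/|\sin(\theta/2)|\le CN$. By Lemma \ref{bern},
\[
\|\phi_N\gamma_{k_1}\cdots\gamma_{k_j}\|\le C(1+j)(1-c)^j,\qquad k_1,\dots,k_j>N/2 .
\]

Put $\rho=r(N/2)\ge\tilde r(N)$ and $g=\rho^{-1}\sum_{k>N/2}a_k\gamma_k$. By convexity, $\|\phi_Ng^j\|$ obeys the same bound. Write $\tilde\psi=\psi_0+\rho(1-g)$, where $\psi_0=\sum_{k\le N/2}a_k(1-\gamma_k)$. Since $\|e^{-s\psi_0}\|\le1$ for $s\ge0$,
\[
\Bigl\|\frac{\phi_N}{\tilde\psi}\Bigr\|\le\int_0^\infty\|\phi_Ne^{-s\rho(1-g)}\|\,ds\le\frac1\rho\sum_{j\ge0}\|\phi_Ng^j\|\le\frac C{\tilde r(N)}.
\]
Thus $\|\tilde R_N\|\le C/(N\tilde r(N))\le C/\tilde L(N)$ for large $N\in\tilde\cH$. Now apply \eqref{heavy} and Proposition \ref{dec} to $\tilde X$.
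\end{proof}

\section{Regularity in terms of the $\ell^q$- and $L^p$-scales}\label{lp}

Put $s_N=1/(NL(N))$. Then
\[
s_{2N}\le s_N/2,\qquad s_N\le\frac1{N^2r(N)} .
\]
Since $W(N)\ge W(N_0)>0$, \eqref{pieces} gives
\begin{equation}\label{crude}
\|d^N\|_{\ell^1}\le CNr(N)\le CL(N),\qquad\|d^N\|_{\ell^\infty}\le Cs_N,\qquad N\in\cH .
\end{equation}

\begin{thm}\label{weak}
For every aperiodic $X$,
\begin{align*}
\#\{k:|d_k|>\lambda\}&=o(\lambda^{-3/2}),\qquad\lambda\to0,\\
\meas\{\theta:|R(\theta)|>\lambda\}&=o(\lambda^{-3}),\qquad\lambda\to\infty .
\end{align*}
In particular, $(d_k)\in\ell^q$ for all $q>3/2$, and $R\in L^p$ for all $p<3$.
\end{thm}

\begin{proof}
For a suitable $c$, the sum of the $d^N$ with $s_N\le c\lambda$ is uniformly at most $\lambda/2$. Since $L(N)=o(N)$, we have $L(N)=o(s_N^{-1/2})$. So the rest of the decomposition in Proposition \ref{dec} has $\ell^1$-norm at most
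\[
C+C\sum_{N:\,s_N>c\lambda}L(N)=o(\lambda^{-1/2}).
\]
Chebyshev's inequality gives the first estimate.

If $\lambda$ is large and $|R(\theta)|>\lambda$, then $|R_N(\theta)|>\lambda/3$ for some $N\in\cH$. By \eqref{crude}, this forces $L(N)\ge c\lambda$. Moreover,
\[
\int|R_N|^2\le2\pi\|d^N\|_{\ell^1}\|d^N\|_{\ell^\infty}\le C/N .
\]
Hence the measure in question is at most $C\lambda^{-2}\sum_{N:\,L(N)\ge c\lambda}N^{-1}$. This is $o(\lambda^{-3})$, again because $L(N)=o(N)$.
\end{proof}

Two more lemmas are needed for the endpoints. The first exploits the factor $W^{-2}$ in \eqref{pieces}, and is proved in Appendix A. Put
\[
\cH_j=\{N\in\cH:\ 2^{-j-1}<r(N)\le2^{-j}\},\qquad j\ge0 .
\]

\begin{lemma}\label{gain}
Let $y_N\ge0$ for $N\in\cH$, with $\sup_j\sum_{N\in\cH_j}y_N<\infty$. Suppose that for some $\gamma>0$ the sum of $y_N$ over the $N$ with $Nr(N)\le N^\gamma$ is finite. Then $\sum_{N\in\cH}y_NW(N)^{-2}<\infty$.
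\end{lemma}

The second uses the perturbation by one atom from \cite[Section 3]{GT}. We count many near-zeros of $1-Q$ instead of one. Here $N$ is any positive integer.

\begin{lemma}\label{atom}
Let $P(\theta)=\sum_{k=1}^na_ke^{ik\theta}$ be the characteristic function of a lifetime. There is $c=c(n)>0$ such that for $0<\rho\le1/2$ the function $R_Q$ attached to $Q=(1-\rho)P+\rho e^{iN\theta}$ satisfies
\[
\meas\{|R_Q|>\lambda\}\ge c\rho\lambda^{-3},\qquad1\le\lambda\le cN\rho .
\]
\end{lemma}

\begin{proof}
We may assume that $N\rho\ge1$. For $0<\theta\le\rho/(2n)$ we have $0<\im P(\theta)\le n\theta\le\rho/2$. Let $l$ be an integer with $1\le l\le N\rho/(4\pi n)$. Then $\im Q$ is negative at $(2\pi l-\pi/2)/N$ and positive at $2\pi l/N$. So it has a zero $t_l$ between these points.

At this zero $\rho|\sin Nt_l|\le nt_l$ and $\cos Nt_l\ge0$. Hence
\[
|1-Q(t_l)|\le\frac{n^2t_l^2}2+\rho\sin^2Nt_l\le\frac{2n^2t_l^2}\rho .
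\]
Since $|Q'|\le2nN\rho$, we get $|1-Q|\le4n^2t_l^2/\rho$ on $I_l=[t_l,\,t_l+t_l^2/(N\rho^2)]$. Thus $|R_Q|\ge2c_1N\rho/l$ on $I_l$, where $c_1=(8\pi^2n^2)^{-1}$.

The length of $I_l$ lies between $l^2/(N^3\rho^2)$ and $1/(4N)$. In particular, these intervals are disjoint. For $1\le\lambda\le c_1N\rho$, sum their lengths over $l\le c_1N\rho/\lambda$.
\end{proof}

Recall the exponents $q_\nu$ and $p_\nu$ from \eqref{pq}.

\begin{thm}\label{weights}
Consider any one of the following properties, together with its critical weight $\omega_k$.
\[
\begin{array}{lll}
\text{\rm(a)}\quad(d_k)\in\ell^{q_\nu},&\quad\omega_k=k^\nu,&\quad0<\nu\le1;\\[2pt]
\text{\rm(b)}\quad R\in L^{p_\nu},&\quad\omega_k=k^\nu,&\quad0<\nu\le1;\\[2pt]
\text{\rm(c)}\quad(d_k)\in\ell^{3/2},&\quad\omega_k=\log^2(k+1);&\\[2pt]
\text{\rm(d)}\quad R\in L^3,&\quad\omega_k=\log(k+1).&
\end{array}
\]
\begin{itemize}
\item[(i)] The property holds for every aperiodic $X$ with $r(n)=O(1/\omega_n)$. In particular, it holds for all aperiodic $f\in\mathcal A^+(w)$ if $\liminf w_k/\omega_k>0$.
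\item[(ii)] If $w_k\ge1$ and $\liminf w_k/\omega_k=0$, then the property fails on a residual set of aperiodic $f\in\mathcal A^+(w)$.
\end{itemize}
\end{thm}

For $\nu=1$, part (ii) is essentially \cite[Theorem 4.3]{GT}. Taking $w_k=1$ shows that Theorem \ref{weak} has no strong endpoint. Taking $w_k=k^\nu$ with $0<\nu<1$ shows that $\E X^\nu<\infty$ implies $R\in L^p$ exactly when $p\le2+1/(1-\nu)$.

\begin{proof}
By the Hausdorff--Young inequality, (a) implies (b).

(i) Case (a) with $\nu=1$ is contained in Corollary \ref{regvar}. For $q>1$ and $x_N\ge0$, convexity gives
\[
\Bigl(\sum_Nx_N\Bigr)^q\le q\sum_Nx_N\Bigl(\sum_{N'\ge N}x_{N'}\Bigr)^{q-1}.
\]
Take $x_N=|d^N_k|$ for $N\in\cH$. The inner sum is then at most $Cs_N$. Summing over $k$ and using \eqref{pieces}, we obtain
\begin{equation}\label{lq}
\sum_k|d_k|^q\le C+C\sum_{N\in\cH}\frac{N^{3-2q}\,r(N)^{2-q}}{W(N)^2}.
\end{equation}
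Similarly, $\int|R_N|^3\le2\pi\|d^N\|_{\ell^1}^2\|d^N\|_{\ell^\infty}$, and the $R_N$ have bounded overlap. Hence
\begin{equation}\label{l3}
\int|R|^3\le C+C\sum_{N\in\cH}\frac{r(N)}{W(N)^2}.
\end{equation}

In case (a) with $\nu<1$, the numerator in \eqref{lq} is $y_N=(N^\nu r(N))^{1/(2-\nu)}$. These numbers are bounded, and on each $\cH_j$ they are comparable to terms of a geometric progression with fixed ratio greater than $1$. So Lemma \ref{gain} applies with $\gamma=(1-\nu)/2$.

In cases (c) and (d), the numerators in \eqref{lq} and \eqref{l3} are $y_N=r(N)^\beta$, with $\beta=1/2$ and $\beta=1$ respectively. The hypothesis gives $\log N\le C2^{j\beta}$ on $\cH_j$. So $\cH_j$ has at most $C2^{j\beta}$ elements, and Lemma \ref{gain} applies with $\gamma=1/2$.

(ii) It suffices to treat (b), (c) and (d). By Fatou's lemma, $\|R\|_{L^p}$ and $\|d\|_{\ell^q}$ are lower semicontinuous functions of $f\in\mathcal A^+(w)$. By Baire's theorem, it is therefore enough to show that the relevant norm is unbounded near every aperiodic polynomial $P$.

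Let $N\to\infty$ along integers for which $w_N/\omega_N\to0$. Define $Q$ as in Lemma \ref{atom}, with $\rho=(w_N\omega_N)^{-1/2}$. Then $\rho w_N\to0$, so $Q\to P$ in $\mathcal A^+(w)$. On the other hand, $\rho\omega_N\to\infty$. In particular $N\rho\to\infty$, and in cases (c) and (d) eventually $N\rho\ge\sqrt N$.

In case (b), Lemma \ref{atom} with $\lambda=cN\rho$ gives, for $p=p_\nu$,
\[
\|R_Q\|_{L^p}\ge cN^{1-3/p}\rho^{1-2/p}=c(\rho N^\nu)^{1-2/p}\to\infty .
\]
In case (d), integration over $\lambda$ gives $\|R_Q\|_{L^3}^3\ge c\rho\log(cN\rho)\to\infty$.

In case (c) we use the Hausdorff--Young inequality in Lorentz spaces. Real interpolation between $\ell^1\to L^\infty$ and $\ell^2\to L^2$ shows that Fourier series map $\ell^{3/2}$ boundedly into $L^{3,3/2}$, see \cite[Section 5.3]{BL}. So the increments attached to $Q$ satisfy
\begin{align*}
\sum_k|d_k|^{3/2}&\ge c\int_0^\infty\bigl(\lambda^3\meas\{|R_Q|>\lambda\}\bigr)^{1/2}\,\frac{d\lambda}\lambda\\
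&\ge c\rho^{1/2}\log(cN\rho)\to\infty .\qedhere
\end{align*}
\end{proof}

\section{Remarks on smoothness of renewal sequences}

The same decomposition answers Aaronson's question from \cite{Aa1}, with a rate.

\begin{thm}\label{smooth}
Let $X$ be aperiodic and $S_n=\sum_{k=0}^nb_k$. Then
\[
\sum_{k=0}^n|b_k-b_{k-1}|=o\bigl(\sqrt{S_n}\bigr),\qquad n\to\infty .
\]
In particular, $(b_k)$ is smooth.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(ii), $S_n\to\infty$, and the sum of $b$ over any $n+1$ consecutive integers is at most $2S_n$. So \eqref{kernel} yields $\sum_{k=0}^n|d^N_k|\le CS_n/N$. Together with \eqref{crude}, this gives
\[
\sum_{k=0}^n|d_k|\le C+C\sum_N\min\bigl(Nr(N),\,S_n/N\bigr).
\]
Fix $T>0$ and split the sum at $N=T\sqrt{S_n}$. Since $r(N)\to0$, the lower part is $o(\sqrt{S_n})$. The upper part is at most $2\sqrt{S_n}/T$, and $T$ is arbitrary.
\end{proof}

Aaronson proved that the shift of an irreducible recurrent Markov chain is rationally weakly mixing if and only if its renewal sequences are smooth (\cite[Section 8]{Aa}, see also the introduction of \cite{Aa1}). Hence every irreducible, recurrent and aperiodic Markov shift is rationally weakly mixing.

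\section{Appendix A: Technicalities}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) By \eqref{elem},
\[
\frac{Nr(N)}{L(N)^2}\le\frac2{L(N/2)}-\frac2{L(N)},
\]
and the right-hand side telescopes. Next, summing over the $k$ with $a_k>0$,
\[
\sum_N\frac{U(N)}{NL(N)^2}=\sum_kk^2a_k\sum_{N\ge k}\frac1{NL(N)^2}\le2\sum_k\frac{W(k)-W(k-1)}{W(k)^2}<\infty .
\]

(ii) We may assume that $m\ge0$. Since $\sum_lr(l)z^l=(1-F(z))/(1-z)$, we have $\sum_{k=0}^jb_kr(j-k)=1$ for all $j\ge0$. Summing over $m\le j<m+2n$ gives the first inequality. Summing over $0\le j<n$ gives the second.

(iii) This is essentially \cite[Corollary 5.13]{GT}. Choose a finite set $S\subset\{k:a_k>0\}$ with $\gcd S=1$. The polynomials $(1-z^k)/(1-z)$, $k\in S$, have no common zero. So for $|z|\le1$,
\[
|1-z|^2\le C\sum_{k\in S}|1-z^k|^2\le2C\sum_{k\in S}\re(1-z^k)\le C'\re(1-F(z)).
\]
Hence $|(1-z)/(1-F)|^2$ has the harmonic majorant $C'\re\,(1/(1-F))$ in $\D$.
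\end{proof}

\begin{proof}[Proof of Lemma \ref{bern}]
Multiplication by $e^{im\theta}$, $m\in\Z$, preserves the norm. So we may assume that $|\beta|\le1$, and then absorb $e^{i\beta t/N}$ into $u(t)$. For $v(\theta)=u(N\theta)$, the Cauchy--Schwarz inequality and Parseval's identity give Bernstein's bound
\[
\|v\|^2\le\sum_k\Bigl(1+\frac{k^2}{N^2}\Bigr)^{-1}\cdot\frac1{2\pi}\int\Bigl(|v|^2+\frac{|v'|^2}{N^2}\Bigr)\le C\bigl(\|u\|_\infty^2+\|u'\|_\infty^2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{gain}]
Let $j_1<j_2<\cdots$ be the indices $j$ for which $\cH_j$ contains some $M$ with $Mr(M)>M^\gamma$. Choose such an element $M_s\in\cH_{j_s}$ for each $s$. All other classes together contribute a finite amount, because $W(N)\ge W(N_0)$.

If $N\in\cH_{j_{s+2}}$, then $r(N)\le r(M_s)/2$. Therefore
\[
W(N)\ge M_s\bigl(r(M_s)-r(N)\bigr)\ge M_s^\gamma/2 .
\]
So the classes $\cH_{j_s}$ contribute at most $C+C\sum_sM_s^{-2\gamma}$. This is finite, since the $M_s$ are distinct dyadic integers.
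\end{proof}

\end{document}
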